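# A short proof of the Gaussian mixture law for squarefree values of random polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simhi proved that the normalized error in counting squarefree values of a random integer polynomial converges to a non-Gaussian mixture of Gaussians, jointly with the local data of the polynomial. We give a short, self-contained proof, for every degree, in the same range, and with the same random variance. Parseval's identity reduces the problem to frequencies $t/b^2$ with $t$ in a fixed finite set of rationals. For these frequencies, one elementary count replaces the whole off-diagonal analysis.

## 1. Introduction

Fix $d\ge1$. Let $P$ be uniformly distributed among the integer polynomials of degree $d$ with coefficients in $[-H,H]$. Let $\rho_P(q)$ be the number of roots of $P$ modulo $q$. For an integer $x\ge1$, and with $\mu(0)=0$, put
$$E_P(x)=\sum_{n\le x}\mu^2(P(n))-x\prod_p\Big(1-\frac{\rho_P(p^2)}{p^2}\Big).$$

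Let $V=\prod_pV_p$, where $V_p$ is the group of polynomials of degree at most $d$ over $\mathbb Z/p^2\mathbb Z$. Let $G$ be Haar distributed on $V$, and let $G_H=(P\bmod p^2)_p\in V$.

Write $e(t)=e^{2\pi it}$. The characters of $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$ are the maps $u\mapsto e(\sigma u)$ with $\sigma\in\mathbb Q/\mathbb Z$. For $g\in V$ and $u\in\widehat{\mathbb Z}$, put
$$f_g(u)=\prod_p\mathbf 1[g_p(u)\not\equiv0\bmod p^2],\qquad \hat f_g(\sigma)=\int_{\widehat{\mathbb Z}}f_g(u)e(-\sigma u)\,du .$$
For positive integers $\lambda,r$, define a function of $g$ by
$$c(\lambda,r)=\mathbf 1[\gcd(\lambda,r)=1]\;r^2\,|\hat f_g(\lambda/r)|^2 .$$

**Theorem** (Simhi [Si, Theorem 1.1]).

1. *For every $\lambda\ge1$, the limit $D_\lambda=\lim_{Y\to\infty}Y^{-1/2}\sum_{r\le Y}c(\lambda,r)$ exists in $L^1(V)$. The nonnegative function*
$$C=\frac1\pi\sum_{\lambda\ge1}\frac{D_\lambda}{\lambda^{3/2}}$$
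*lies in $L^2(V)$.*
2. *If $x,H\to\infty$ with $x=H^{o(1)}$, then*
$$\big(G_H,\;x^{-1/4}E_P(x)\big)\xrightarrow{\ d\ }\big(G,\;\sqrt{C(G)}\,Z\big),$$
*where $Z$ is a standard Gaussian independent of $G$.*
3. *$C(G)$ has positive variance, and $\sqrt{C(G)}\,Z$ is not Gaussian.*

This $C$ is the function constructed in [Si, §5.2]. The coefficient $\Lambda(g,\sigma,r)$ used there for cubefree denominators $r$ equals $\pm\hat f_g(\sigma)$, and $\hat f_g$ vanishes at all other denominators. Also $f_g=0$ when some $g_p=0$, which matches the extension by zero used there.

### Previous work

Sofos [So] found the asymptotic second moment of $E_P(x)$ for $d\ge3$ and asked for its distribution. Earlier, Gorodetsky, Mangerel and Rodgers [GMR] proved a central limit theorem for squarefree integers in short intervals. Their off-diagonal estimates use the Montgomery–Vaughan fundamental lemma and its extensions, an idea of Nunes, and the Pólya–Vinogradov inequality.

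To my knowledge, Simhi's is the only earlier proof of the theorem. It evaluates every moment of $E_P(x)$. It imports the estimates of [GMR], treats frequencies with a large arithmetic factor separately, and constructs $C$ by a martingale argument. It then repeats the off-diagonal analysis with weights that depend on finitely many primes.

### What is new

The contribution here is the proof. Before taking any moment higher than the second, we discard in $L^2$ all frequencies except $\pm\lambda/(ab^2)$ with $\lambda,a$ bounded and $b\asymp\sqrt x$. This has four consequences.

- Every remaining term is $O(x^\varepsilon)$ for every $g$, so there are no bad frequencies.
- Every remaining frequency is $O(1/x)$. Congruences between frequencies therefore become equations, and the weights need no separate analysis.
- These equations have fixed coefficients, so a one-paragraph count (Lemma 3) replaces the estimates of [GMR].
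- The variance reduces to finitely many mean values, which exist by dominated convergence (Lemma 5).

No result of [Si], [So] or [GMR] is assumed. We use only textbook facts, such as the divisor bound, Parseval's identity, Prokhorov's theorem, and the fact that a Gaussian law is determined by its moments. Simhi's asymptotics for the higher moments of $E_P(x)$ and his tail estimates are separate results, which we neither use nor reprove.

### Borrowed ideas

The local model, the local computations in Lemma 1, the use of translation invariance, and the identification of the limit by conditional moments come from [Si]. The count of pairs of roots is already in [So]. The idea of pairing frequencies is that of [GMR] and its predecessors. Truncating in $L^2$ before taking moments is a classical device; see for example [HR].

Lemma 3 is in the spirit of work of Karatsuba and of Konyagin and Korolev [KK] on sums of reciprocals, and it uses relative greatest common divisors as in [BK]. A related count of zero-sum frequencies appears in [CP, §4]. Lemma 5 adapts Wintner's mean value argument.

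### Conventions

The letter $a$ always denotes a squarefree positive integer, so every $r\ge1$ is uniquely of the form $ab^2$. We write $\tau(r)$ and $\omega(r)$ for the numbers of divisors and of prime divisors of $r$. Implied constants may depend on $d$ and $\varepsilon$. In §§2–5, expectations are over Haar measure on $V$.

For every $g\in V$ put
$$X(g)=x^{-1/4}\sum_{n\le x}\big(f_g(n)-\hat f_g(0)\big).$$
Then $X(G_H)=x^{-1/4}E_P(x)$.

## 2. The Fourier coefficients

For $u\in\widehat{\mathbb Z}$, let $g^u(t)=g(t+u)$. The map $g\mapsto g^u$ preserves Haar measure, and
$$f_{g^u}(n)=f_g(n+u),\qquad \hat f_{g^u}(\sigma)=e(\sigma u)\hat f_g(\sigma).\tag{1}$$

For $\theta\in\mathbb Q/\mathbb Z$ whose denominator $q$ is a power of $p$, put
$$W_p(\theta)=q^2\Big|\int_{\mathbb Z_p}\mathbf 1[g_p(u)\not\equiv0\bmod p^2]\,e(-\theta u)\,du\Big|^2 .$$
This depends on $g$ only through $g_p$, and it vanishes if $q>p^2$. If $\sigma$ has denominator $r$ and $p$-primary components $\sigma_p$, then
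$$r^2|\hat f_g(\sigma)|^2=\prod_pW_p(\sigma_p).\tag{2}$$
The factors are independent, and all but finitely many lie in $[0,1]$. By bounded convergence, expectations of such products may be computed prime by prime.

**Lemma 1.** *Let $\rho$ be the number of roots of $g_p$ modulo $p^2$.*

*(a) If $g_p\ne0$, then $\rho\le dp$. If $g_p$ and $g_p'$ have no common root modulo $p$, then $\rho\le d$.*

*(b) We have $W_p(0)\le1$ and $\mathbb EW_p(0)\ge(1-p^{-2})^2$. For every $\theta$ we have $W_p(\theta)\le d^2$, and*
$$\mathbb EW_p(\theta)=\begin{cases}2p^{-2}(1-1/p)&\text{if }q=p,\\ 1-1/p&\text{if }q=p^2.\end{cases}$$

*Proof.* We have $g_p(v+pt)\equiv g_p(v)+pt\,g_p'(v)\pmod{p^2}$. Consider a class $v\bmod p$ that contains a root modulo $p^2$. It contains exactly one root if $p\nmid g_p'(v)$, and consists entirely of roots otherwise. If $g_p\ne0$, there are at most $d$ such classes, as one sees by reducing $g_p$ or $g_p/p$ modulo $p$. This proves (a).

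Since $W_p(0)=(1-\rho/p^2)^2$ and $\mathbb E\rho=1$, Jensen's inequality gives the claims about $W_p(0)$.

For $q\in\{p,p^2\}$ we have $W_p(\theta)=q^2p^{-4}|T|^2$, where $T$ is the sum of $e(\theta u)$ over the roots $u\bmod p^2$. If $g_p=0$, then $T=0$. Otherwise $|T|\le dp$. If moreover $q=p^2$, then each full class sums to zero, so $|T|\le d$. Thus $W_p(\theta)\le d^2$ in all cases.

Varying the constant coefficient shows that $g_p(u)$ is uniform and independent of $g_p(u)-g_p(v)$. Varying the linear coefficient shows that this difference is $u-v$ times a uniform residue. So $u$ and $v$ are both roots with probability $\gcd(u-v,p^2)/p^4$, and
$$\mathbb E|T|^2=p^{-2}\sum_{h\bmod p^2}\gcd(h,p^2)\,e(\theta h).$$
Insert $\gcd(h,p^2)=1+(p-1)\mathbf 1[p\mid h]+(p^2-p)\mathbf 1[p^2\mid h]$. The result is $2(1-1/p)$ if $q=p$, and $1-1/p$ if $q=p^2$. ∎

By (2) and Lemma 1, $c(\lambda,ab^2)=0$ unless $b$ is squarefree and coprime to $a$, and
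$$c(\lambda,r)\le d^{2\omega(r)},\qquad \mathbb E\,c(\lambda,ab^2)\le\frac{\tau(a)}{a^2}.\tag{3}$$

## 3. Truncation

Put
$$z_\sigma(g)=\hat f_g(\sigma)\sum_{n\le x}e(n\sigma),$$
so that $z_{-\sigma}=\overline{z_\sigma}$. Suppose that $\sigma=\pm\lambda/(ab^2)\in[-\frac12,\frac12]$ is in lowest terms. The exponential sum is at most $\min(x,1/|\sigma|)$ in modulus, so
$$|z_\sigma|^2\le c(\lambda,ab^2)\min(x^2b^{-4},\lambda^{-2}).\tag{4}$$

Let $L\ge2$ and $x>2L^3$. Let $\Sigma$ be the set of fractions $\pm\lambda/(ab^2)$, in lowest terms, with
$$1\le\lambda\le L,\qquad a\le L,\qquad \sqrt x/L<b\le L\sqrt x .$$
Then $|\Sigma|\le2L^3\sqrt x$, and $0<|\sigma|\le L^3/x<\frac12$ for $\sigma\in\Sigma$. Define real functions on $V$ by
$$X_L=x^{-1/4}\sum_{\sigma\in\Sigma}z_\sigma,\qquad U_L=x^{-1/2}\sum_{\sigma\in\Sigma}|z_\sigma|^2 .$$

**Lemma 2.** *Uniformly in $L\ge2$ and $x>2L^3$, we have $\mathbb E(X-X_L)^2\ll L^{-1/2}$.*

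*Proof.* Fix $g$. By (1), the function $u\mapsto(X-X_L)(g^u)$ has Fourier coefficient $x^{-1/4}z_\sigma(g)$ at each $\sigma\in\mathbb Q/\mathbb Z$ outside $\Sigma\cup\{0\}$. Its other coefficients vanish. Apply Parseval's identity in $u$ and average over $g$. Since translation preserves Haar measure,
$$\mathbb E(X-X_L)^2=x^{-1/2}\sum_{\sigma\notin\Sigma\cup\{0\}}\mathbb E|z_\sigma|^2 .$$
By (3) and (4), the term $\sigma=\pm\lambda/(ab^2)$ satisfies $\mathbb E|z_\sigma|^2\le\tau(a)a^{-2}\min(x^2b^{-4},\lambda^{-2})$. Moreover,
$$x^{-1/2}\sum_{b\ge1}\min(x^2b^{-4},\lambda^{-2})\le\int_0^\infty\min(s^{-4},\lambda^{-2})\,ds=\tfrac43\lambda^{-3/2}.$$
Hence the terms with $\lambda>L$ or $a>L$ contribute $O(L^{-1/2})$.

The values $b\le\sqrt x/L$ and $b>L\sqrt x$ contribute $O(\lambda^{-2}L^{-1}+L^{-3})$ to the left side of the last display. Summing this over $\lambda,a\le L$ with weight $\tau(a)a^{-2}$ gives $O(1/L)$. ∎

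## 4. Frequencies that sum to zero

**Lemma 3.** *Fix $m\ge3$ and nonzero rationals $t_1,\dots,t_m$. Consider the solutions of*
$$\frac{t_1}{b_1^2}+\dots+\frac{t_m}{b_m^2}=0$$
*in squarefree positive integers $b_i\le N$ for which no nonempty proper subsum vanishes. Their number is $O_{\mathbf t}(N^{m/2-\delta})$, where $\delta=\delta(m)>0$.*

*Proof.* We may assume that the $t_i$ are integers. For nonempty $I\subseteq[m]=\{1,\dots,m\}$, let $n_I$ be the product of the primes $p$ with $\{i:p\mid b_i\}=I$. Then $b_i=\prod_{I\ni i}n_I$. Put $\ell=\prod_In_I$. By the equation, a prime that divides $b_i$ and no other $b_j$ must divide $t_i$. Hence
$$\ell^2\le|t_1\cdots t_m|\,b_1\cdots b_m\ll N^m .$$

Choose a nonempty proper subset $J$ of $[m]$ with $n_J$ maximal, and put $\eta=2^{-m}$. Then $n_J\ge(\ell/n_{[m]})^\eta\ge(\ell/N)^\eta$. As $m\ge3$,
$$\prod_{I\ne J}n_I\le\ell^{1-\eta}N^\eta\ll N^{m/2-\eta/2}.$$
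By the divisor bound, there are $O(N^{m/2-\eta/3})$ choices for $J$ and $(n_I)_{I\ne J}$.

These choices determine $n_J$. Indeed, separating the terms with $i\in J$ turns the equation into $A/n_J^2+B=0$, where $A$ and $B$ depend only on the choices already made. We have $A\ne0$, because $A/n_J^2$ is a nonempty proper subsum. ∎

Let $\nu_m=\mathbb EZ^m$. This is the number of perfect matchings of $[m]$.

**Lemma 4.** *For fixed $m\ge1$ and $L$, as $x\to\infty$, uniformly on $V$,*
$$x^{-m/4}\sum_{\substack{\sigma_1,\dots,\sigma_m\in\Sigma\\ \sigma_1+\dots+\sigma_m=0}}z_{\sigma_1}\cdots z_{\sigma_m}=\nu_mU_L^{m/2}+o(1).$$

*Proof.* We may discard the frequencies whose $b$ is not squarefree, since $z_\sigma=0$ for them. By (3) and (4), $z_\sigma\ll_L x^\varepsilon$ for $\sigma\in\Sigma$. So for any fixed $\delta>0$, a set of $O(x^{m/4-\delta})$ tuples is negligible.

Every zero-sum tuple splits into minimal zero-sum blocks, each of size at least $2$. A block of size $2$ can be chosen in $O(x^{1/2})$ ways. A block of size $j\ge3$ can be chosen in $O(x^{j/4-\delta(j)/2})$ ways. This follows from Lemma 3 with $N=L\sqrt x$, since there are boundedly many choices of the coefficients $t_i=\pm\lambda_i/a_i$. Thus only tuples that split into pairs $\{\sigma,-\sigma\}$ matter. There are none if $m$ is odd.

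If $m$ is even, the tuples paired by a given matching contribute exactly $U_L^{m/2}$. A tuple fits two different matchings only if two of its pairs have the same $|\sigma|$. There are $O(|\Sigma|^{m/2-1})=O(x^{m/4-1/2})$ such tuples, so they are negligible. ∎

## 5. The variance

**Lemma 5.** *For fixed $\lambda$ and $a$, the averages*
$$M_{\lambda,a}(B)=\frac1B\sum_{b\le B}c(\lambda,ab^2)$$
*converge as $B\to\infty$ to a limit $D_{\lambda,a}\ge0$, in $L^m(V)$ for every finite $m$. Moreover $\mathbb ED_{1,1}>0$, and $\|D_{\lambda,a}\|_2\ll a^{-3/4}$ uniformly in $\lambda$ and $a$.*

*Proof.* By (2), $c(\lambda,ab^2)=\prod_pw_p(b)$. Here $w_p(b)=0$ if $p\mid\gcd(\lambda,ab)$, and otherwise $w_p(b)=W_p(\sigma_p)$ with $\sigma=\lambda/(ab^2)$.

The function $w_p$ has period $p^3$ in $b$. Indeed, it vanishes if $p^3\mid ab^2$. If $ab^2=p^js$ with $j\le2$ and $p\nmid s$, then $\sigma_p=\lambda\bar s/p^j$, where $\bar s$ is the inverse of $s$ modulo $p^j$. All of this is determined by $b\bmod p^3$.

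Fix an integer $m\ge1$. For $\mathbf b=(b_1,\dots,b_m)$ put $h_p(\mathbf b)=\mathbb E\prod_iw_p(b_i)$. Lemma 1 gives $0\le h_p\le d^{2m}$ and $\mathbb E|1-W_p(0)|\le2p^{-2}$. For $p\nmid a\lambda$, it therefore gives
$$h_p(\mathbf b)=\begin{cases}1+O_m(p^{-2})&\text{if }p\nmid b_1\cdots b_m,\\ 1-1/p+O_m(p^{-2})&\text{if }p\,\|\,b_1\cdots b_m.\end{cases}$$
Hence, for all $p$ and $\mathbf b$,
$$|h_p(\mathbf b)-1|\le\kappa\,p^{-2}\prod_i\gcd(b_i,p^2),\tag{5}$$
with $\kappa=\kappa(d,m,\lambda,a)$. For $p\nmid a\lambda$, we may take $\kappa$ to depend only on $d$ and $m$.

By independence,
$$\mathbb E\prod_ic(\lambda,ab_i^2)=\prod_ph_p(\mathbf b)=\sum_{k\ge1}\mu^2(k)\prod_{p\mid k}\big(h_p(\mathbf b)-1\big).$$
Sum over $b_i\le B_i$ and divide by $B_1\cdots B_m$. We have $B^{-1}\sum_{b\le B}\gcd(b,k^2)\le\tau(k^2)$. So by (5), the averaged $k$th term is at most $\kappa^{\omega(k)}\tau(k^2)^mk^{-2}$ in modulus, which is summable in $k$.

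Each term is periodic in $\mathbf b$. Let $\bar h_p$ be the mean of $h_p$ over $\mathbf b\bmod p^3$. The Chinese remainder theorem and dominated convergence give
$$\mathbb E\prod_{i=1}^mM_{\lambda,a}(B_i)\longrightarrow\prod_p\bar h_p\qquad\text{as }\min_iB_i\to\infty.\tag{6}$$
The product converges absolutely, since $|\bar h_p-1|\le3^m\kappa p^{-2}$ by (5).

For even $m$, expand $\mathbb E\big(M_{\lambda,a}(B)-M_{\lambda,a}(B')\big)^m$ by the binomial theorem. By (6), it tends to $(1-1)^m\prod_p\bar h_p=0$ as $B,B'\to\infty$. So the averages are Cauchy in every $L^m$, and their limit satisfies $\mathbb ED_{\lambda,a}^m=\prod_p\bar h_p$.

For $m=\lambda=a=1$ we have $\bar h_p\ge(1-1/p)\,\mathbb EW_p(0)>0$. Hence $\mathbb ED_{1,1}>0$.

For $m=2$, we have the following bounds, uniformly in $\lambda$ and $a$.

- If $p\nmid a\lambda$, then $\bar h_p=1+O(p^{-2})$.
- If $p\mid\lambda$ and $p\nmid a$, then $w_p(b)\in\{0,W_p(0)\}$, so $\bar h_p\le1$.
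- If $p\mid a$, then $w_p(b)\le d^2$ and $\mathbb Ew_p(b)\le2p^{-2}$, so $\bar h_p\le2d^2p^{-2}$.

Thus $\mathbb ED_{\lambda,a}^2\ll(2d^2)^{\omega(a)}a^{-2}\ll a^{-3/2}$. ∎

**Proof of parts 1 and 3 of the theorem.** We have
$$Y^{-1/2}\sum_{r\le Y}c(\lambda,r)=\sum_aa^{-1/2}M_{\lambda,a}\big(\sqrt{Y/a}\big).$$
By (3), $\|M_{\lambda,a}(B)\|_1\le\tau(a)a^{-2}$ for all $B>0$. So the sum converges in $L^1$ to $D_\lambda=\sum_aa^{-1/2}D_{\lambda,a}$. Therefore
$$C=\frac1\pi\sum_{\lambda,a}\frac{D_{\lambda,a}}{\lambda^{3/2}a^{1/2}},\tag{7}$$
and this series converges in $L^2$ by Lemma 5. This proves part 1.

We have $\mathbb EC\ge\mathbb ED_{1,1}/\pi>0$. On the event $g_2=0$, which has probability $4^{-d-1}$, we have $f_g=0$ and hence $C=0$. So $C$ has positive variance. Also $\sqrt{C(G)}\,Z$ has an atom at $0$ of mass strictly between $0$ and $1$, so it is not Gaussian. ∎

**Lemma 6.** *For fixed $L$, as $x\to\infty$, $U_L$ converges to a limit $C_L$ in $L^m(V)$ for every finite $m$. As $L\to\infty$, $C_L$ increases to $C$ almost everywhere.*

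*Proof.* Put
$$F_{\lambda,a}(s)=\frac{2}{\pi^2\lambda^2}\sin^2\Big(\frac{\pi\lambda}{as^2}\Big).$$
We have $|\sum_{n\le x}e(n\sigma)|^2=\sin^2(\pi x\sigma)/\sin^2(\pi\sigma)$, and $\sin(\pi\sigma)\sim\pi\sigma$ uniformly on $\Sigma$. Combining $\sigma$ with $-\sigma$ gives, uniformly on $V$,
$$U_L=(1+o(1))\sum_{\lambda,a\le L}\frac1{\sqrt x}\sum_{\sqrt x/L<b\le L\sqrt x}c(\lambda,ab^2)\,F_{\lambda,a}\Big(\frac b{\sqrt x}\Big).$$
By Lemma 5, $x^{-1/2}\sum_{b\le s\sqrt x}c(\lambda,ab^2)\to sD_{\lambda,a}$ in $L^m$, uniformly for $s\in[1/L,L]$. The function $F_{\lambda,a}$ is smooth on this interval, so partial summation gives
$$U_L\longrightarrow C_L:=\sum_{\lambda,a\le L}D_{\lambda,a}\int_{1/L}^LF_{\lambda,a}(s)\,ds .$$
Substitute $y=\pi\lambda/(as^2)$ and use $\int_0^\infty y^{-3/2}\sin^2y\,dy=\sqrt\pi$. This gives $\int_0^\infty F_{\lambda,a}=1/(\pi\lambda^{3/2}a^{1/2})$. The last claim follows from (7) by monotone convergence. ∎

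## 6. From Haar measure to integer polynomials

From now on, $(x,H)$ runs through a fixed sequence with $x\to\infty$ and $\log x/\log H\to0$.

A function on $V$ has *level* $k$ if it depends only on $(g_p)_{p\mid k}$. A *cylinder function* is a function that has some level. Cylinder functions are bounded and continuous.

**Lemma 7.** *Fix $L$, an integer $m\ge0$, and a cylinder function $\Phi$. If $A=\Phi X_L^m$ or $A=(X-X_L)^2$, then*
$$\mathbb EA(G_H)-\mathbb EA(G)\to0.\tag{8}$$

*Proof.* **Step 1: a class of functions satisfying (8).** Call a function on $V$, depending on $x$, *short* if it is a sum of $x^{O(1)}$ functions, each bounded by $1$ and of level at most $x^{O(1)}$. Sums and products of short functions are short.

The coefficients of $P$ are independent, and modulo $k^2$ each is within total variation distance $O(k^2/H)$ of uniform. So for short $A$, the left side of (8) is $O(x^{O(1)}/H)=o(1)$.

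Call $A$ *tame* if $\sup|A|\le x^{O(1)}$ and, for every fixed $N$, there is a short $A'$ with
$$\mathbb E|A-A'|(G_H)+\mathbb E|A-A'|(G)\ll x^{-N}.$$
Tame functions satisfy (8), and their sums and differences are tame. Their products are tame too. To see this, write
$$AB-A'B'=(A-A')B+A'(B-B'),$$
choose $A'$ first, and then choose $B'$ accurately enough to absorb $\sup|A'|\le x^{O(1)}$.

Since $\Phi$ is short, it remains to show that $X$ and $X_L$ are tame.

**Step 2: Möbius truncation.** For squarefree $k$, write $k^2\mid g(u)$ if $g_p(u)\equiv0\pmod{p^2}$ for all $p\mid k$. Let $K=x^{N+2}$ and
$$f_g^K(u)=\sum_{k\le K}\mu(k)\,\mathbf 1[k^2\mid g(u)].$$
Replacing $f_g$ by $f_g^K$ in the definitions of $X$ and $X_L$ gives short functions. We claim that
$$\mathbb E\,|f_g(u)-f_g^K(u)|\ll1/K,\tag{9}$$
where $g$ is $G$ or $G_H$, and $u$ is either an integer in $[1,x]$ or a Haar random element of $\widehat{\mathbb Z}$ independent of $g$. The case of random $u$ bounds the mean change in every Fourier coefficient. So (9) shows that the replacement changes $X$ and $X_L$ by $O_L(x^2/K)=O_L(x^{-N})$ in mean, as required.

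**Step 3: proof of (9).** The difference in (9) is always at most $K+1$. By inclusion–exclusion, it is also at most the number of squarefree $k>K$ with $k^2\mid g(u)$. For $g=G$, each $k$ occurs with probability $k^{-2}$, and (9) follows.

Now let $g=G_H$. Varying the constant coefficient shows that each $k$ occurs with probability at most $k^{-2}+1/H$. So the range $K<k\le H^{3/4}$ contributes $O(1/K+H^{-1/4})$. It remains to treat $k>H^{3/4}$.

Suppose first that $u$ is an integer in $[1,x]$. The event $P(u)=0$ has probability $O(1/H)$, so it contributes $O(K/H)$ to (9). Outside this event, $0<|P(u)|\le(d+1)Hx^d<H^{3/2}$ for large $H$, so no $k>H^{3/4}$ occurs.

Suppose next that $u$ is Haar random. Let $R$ be the resultant of $P$ and $P'$. It is a nonzero polynomial in the coefficients of $P$. So the event $R=0$ has probability $O(1/H)$ and contributes $O(K/H)$.

Fix $P$ with $R\ne0$. If $p\nmid R$, then $P$ and $P'$ have no common root modulo $p$. The primes $p$ with $P\equiv0\pmod{p^2}$ have product at most $H^{1/2}$. Hence Lemma 1(a) gives, for squarefree $k$,
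$$\rho_P(k^2)\le d^{\omega(k)}\gcd(k,R)\,H^{1/2}.$$
The probability over $u$ that $k$ occurs is $\rho_P(k^2)/k^2$. Since $|R|\le H^{O(1)}$, the range $k>H^{3/4}$ contributes
$$\ll H^{1/2}\sum_{j\mid R}j\sum_{\substack{k>H^{3/4}\\ j\mid k}}k^{\varepsilon-2}\ll\tau(|R|)\,H^{-1/4+\varepsilon}\ll H^{-1/5}.$$

Because $K=H^{o(1)}$, all these contributions are $O(1/K)$. ∎

## 7. Proof of part 2 of the theorem

**Weighted moments.** Fix $L$, an integer $m\ge1$, and a function $\Phi$ of level $k$. Translation by the integer $k^2$ preserves Haar measure and fixes $\Phi$. By (1), it multiplies $z_{\sigma_1}\cdots z_{\sigma_m}$ by $e(k^2\sum_i\sigma_i)$. Hence
$$\mathbb E\big[\Phi\,z_{\sigma_1}\cdots z_{\sigma_m}\big](G)=0\qquad\text{unless}\quad k^2\sum_i\sigma_i\in\mathbb Z.$$
For $\sigma_i\in\Sigma$ and $x>mk^2L^3$, this condition forces $\sum_i\sigma_i=0$. Applying Lemmas 7, 4 and 6 in turn, we get
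$$\begin{aligned}\mathbb E\big[\Phi X_L^m\big](G_H)&=\mathbb E\big[\Phi X_L^m\big](G)+o(1)\\&=\nu_m\,\mathbb E\big[\Phi\,U_L^{m/2}\big](G)+o(1)\\&=\nu_m\,\mathbb E\big[\Phi\,C_L^{m/2}\big](G)+o(1).\end{aligned}\tag{10}$$
By Lemma 7, this also holds for $m=0$.

**The limit for fixed $L$.** The space $V$ is compact and metrizable. By (10), every moment of $X_L(G_H)$ is bounded. So the pairs $(G_H,X_L(G_H))$ are tight, and each power of $X_L(G_H)$ is uniformly integrable. Let $(G',\xi)$ be a subsequential limit in distribution. Then, for every cylinder function $\Phi$ and every $m\ge0$,
$$\mathbb E\big[\Phi(G')\xi^m\big]=\nu_m\,\mathbb E\big[\Phi(G)C_L(G)^{m/2}\big].$$

Cylinder sets form an algebra that generates the Borel sets of $V$. The case $m=0$ therefore shows that $G'$ is Haar distributed. The other cases show that, almost surely,
$$\mathbb E[\xi^m\mid G']=\nu_m\,C_L(G')^{m/2}\qquad\text{for all }m .$$
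A Gaussian law, possibly degenerate, is determined by its moments. So the conditional law of $\xi$ given $G'$ is $N(0,C_L(G'))$. All subsequential limits thus have the same law, and Prokhorov's theorem gives
$$\big(G_H,X_L(G_H)\big)\xrightarrow{\ d\ }\big(G,\sqrt{C_L(G)}\,Z\big).\tag{11}$$

**Removing the truncation.** By Lemmas 2 and 7,
$$\limsup\;\mathbb E\,(X-X_L)^2(G_H)\ll L^{-1/2}.$$
Let $\Psi$ be a bounded Lipschitz function on $V\times\mathbb R$. By (11) and the Cauchy–Schwarz inequality,
$$\limsup\Big|\,\mathbb E\Psi\big(G_H,X(G_H)\big)-\mathbb E\Psi\big(G,\sqrt{C_L(G)}\,Z\big)\Big|\ll_\Psi L^{-1/4}.$$
Let $L\to\infty$. By Lemma 6 and bounded convergence, the second expectation tends to $\mathbb E\Psi\big(G,\sqrt{C(G)}\,Z\big)$. Since $X(G_H)=x^{-1/4}E_P(x)$, the theorem is proved. ∎
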